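\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Polynomial Khintchine theorem]{A sharp form of the polynomial Khintchine recurrence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Bergelson, Furstenberg, H{\aa}land Knutson and McCutcheon, Khintchine's recurrence theorem holds, with an IP$^*$ set of return times, along every polynomial (VIP) system whose derived group is finitely generated. De and Saikh recently extended this to minimax derived groups, and asked whether it extends to $\Q$, to $\Q/\Z$, and to the direct sum of the cyclic groups of prime order. We show that it does. In fact we determine all the abelian groups to which the theorem extends: they are the groups of finite torsion-free rank which have finite $\ell$-rank for every prime $\ell$.
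\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the exact algebraic hypothesis under which the polynomial recurrence theorem of Bergelson, Furstenberg and McCutcheon \cite{bfm} is valid, and thereby to answer a question of De and Saikh \cite{ds}. We begin with the most familiar case of that theorem. A subset of an abelian group is called \emph{IP$^*$} if, for every sequence $r_1,r_2,\ldots$ in the group, it contains a sum $\sum_{i\in\alpha} r_i$ with $\alpha$ finite and non-empty.

\begin{theorem}[Polynomial Khintchine theorem, integer version]\label{integer}\cite{bfm}
Let $T$ be an invertible measure-preserving transformation of a probability space $(X,\mu)$, and let $q\in\Z[x]$ satisfy $q(0)=0$. Then for every measurable $A\subseteq X$ and every $\eps>0$, the set
$$\{n\in\Z : \mu(A\cap T^{-q(n)}A)>\mu(A)^2-\eps\}$$
is IP$^*$.
\end{theorem}

The proof of Theorem \ref{integer} uses two features of the map $\alpha\mapsto q(\sum_{i\in\alpha}r_i)$. It is annihilated by sufficiently many discrete derivatives, and those derivatives lie in a finitely generated group. The second feature is lost as soon as $\Z$ is replaced by a ring such as $\Z[1/2]$, a difficulty noted in \cite{br}. To discuss what should replace it we need some terminology, for which we follow \cite{ds}.

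\begin{definition}[IP-rings]
Let $\F$ be the family of finite non-empty subsets of $\N$. We write $\alpha<\beta$ when $\max\alpha<\min\beta$. A \emph{tail} is a family of the form $\{\beta\in\F:\min\beta>N\}$. An \emph{IP-ring} is the family of all non-empty finite unions of terms of a sequence $\gamma_1<\gamma_2<\cdots$ in $\F$. A subfamily of $\F$ is \emph{IP$^*$} if it meets every IP-ring.
\end{definition}

\begin{definition}[VIP-systems]
Let $G$ be an abelian group, and let $v$ be a map from a tail to $G$. For $\alpha$ in the domain of $v$, the \emph{derivative} $D_\alpha v$ is defined on the tail $\{\beta:\beta>\alpha\}$ by
$$D_\alpha v(\beta):=v(\alpha\cup\beta)-v(\alpha)-v(\beta).$$
We call $v$ a \emph{VIP-system of degree at most $d$} if $D_{\alpha_d}\cdots D_{\alpha_1}v=0$ for all $\alpha_1<\cdots<\alpha_d$ in its domain. For $d=0$ this means that $v=0$.
\end{definition}

\begin{definition}[Derived group]
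Two maps have the same \emph{germ} if they agree on some tail. We write $[v]$ for the germ of $v$. The germs of $G$-valued maps form an abelian group. The \emph{derived group} $W(v)$ is the subgroup generated by the germs $[D_{\alpha_r}\cdots D_{\alpha_1}v]$ with $r\geq0$ and $\alpha_1<\cdots<\alpha_r$. The germs with $r\geq1$ generate a subgroup which we call $W_<(v)$. Both groups are countable.
\end{definition}

\begin{definition}[Good groups]\label{good}
An abelian group $\Gamma$ is \emph{good} if the following holds. Whenever an abelian group $G$ acts on a probability space $(X,\mu)$ by measure-preserving transformations $(T_g)_{g\in G}$, and $v$ is a $G$-valued VIP-system such that $W(v)$ embeds in $\Gamma$, the family
\begin{equation}\label{returns}
\{\alpha:\mu(A\cap T_{v(\alpha)}^{-1}A)>\mu(A)^2-\eps\}
\end{equation}
is IP$^*$ for every measurable $A\subseteq X$ and every $\eps>0$.
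\end{definition}

In this language, the general form of Theorem \ref{integer} proved in \cite{bfm}, \cite{bhm} says that finitely generated groups are good. The strongest result so far concerns \emph{minimax} groups, that is, groups with a finite series in which each factor is cyclic or a Pr\"ufer group $\Z(\ell^\infty)$. Throughout the paper $\ell$ denotes a prime.

\begin{theorem}[Polynomial Khintchine theorem, minimax version]\label{minimax}\cite{ds}
Every minimax abelian group is good.
\end{theorem}

Some restriction on the derived group is needed. This was first shown by Zelada \cite{zelada} in characteristic two. Examples for every prime, and a torsion-free example, are in \cite[Proposition 5.3]{ds}. We include a construction of this kind for completeness.

\begin{example}\label{bad}
Let $R$ be either $\Z$ or $\Z/\ell\Z$, let $G$ be the free $R$-module with basis $(e_{ij})_{i,j\in\N}$, and let $v(\alpha):=\sum_{i,j\in\alpha}e_{ij}$. Then
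$$D_\alpha v=\sum_{i\in\alpha}u_i,\qquad\hbox{where } u_i(\beta):=\sum_{j\in\beta}(e_{ij}+e_{ji}).$$
The $u_i$ have vanishing derivatives, so $v$ has degree at most two. By evaluating at singletons $\{j\}$ with $j$ large, we see that $[v],[u_1],[u_2],\ldots$ are linearly independent over $R$. Thus $W(v)$ is a free $R$-module of countably infinite rank.

Choose a bilinear form $b$ on $\mathbf{F}_\ell^2$ with $b(x,x)\neq0$ for all $x\neq0$. For instance, $b(x,x)$ can be the norm form of $\mathbf{F}_{\ell^2}$. Give $X:=(\mathbf{F}_\ell^2)^{\N}\times\mathbf{F}_\ell$ its Haar measure, and let $G$ act by
$$T_{e_{ij}}(a,t):=(a,t+b(a_i,a_j)).$$
Then $T_{v(\alpha)}$ adds $b(a_\alpha,a_\alpha)$ to $t$, where $a_\alpha:=\sum_{i\in\alpha}a_i$ is uniformly distributed. The set $A:=\{t=0\}$ therefore satisfies
$$\mu(A\cap T_{v(\alpha)}^{-1}A)=\ell^{-3}<\ell^{-2}=\mu(A)^2$$
for every $\alpha$, and \eqref{returns} is empty for small $\eps$.
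\end{example}

A good group thus contains no infinite direct sum of copies of $\Z$, or of copies of $\Z/\ell\Z$. This condition has a standard name.

\begin{definition}[Finite section rank]
An abelian group $\Gamma$ has \emph{finite section rank} if its torsion-free rank $\dim_\Q(\Gamma\otimes\Q)$ is finite, and $\Gamma[\ell]:=\{x\in\Gamma:\ell x=0\}$ is finite for every prime $\ell$. No uniformity in $\ell$ is required.
\end{definition}

Minimax groups have finite section rank. The groups $\Q$, $\Q/\Z$ and $\bigoplus_\ell\Z/\ell\Z$ have finite section rank but are not minimax, and De and Saikh ask whether they are good \cite[Section 1.5 and Question 7.1]{ds}. Our main theorem says that Example \ref{bad} is the only obstruction.

\begin{theorem}[Polynomial Khintchine theorem, sharp version]\label{main}
An abelian group is good if and only if it has finite section rank. In particular $\Q$, $\Q/\Z$ and $\bigoplus_\ell\Z/\ell\Z$ are good.
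\end{theorem}

We obtain this from a statement about Hilbert spaces, Theorem \ref{projection} below, which asserts that weak IP-limits of unitary operators along such systems are orthogonal projections. That statement extends \cite[Theorem A]{ds}. One also gets the following extension of Theorem \ref{integer}, which for minimax rings is contained in \cite{ds}.

\begin{corollary}[Polynomial Khintchine theorem, ring version]\label{rings}
Let $R$ be a commutative ring whose additive group has finite section rank, and let $q:R^k\to R^m$ be a polynomial map with $q(0)=0$. For every measure-preserving action $(T_g)_{g\in R^m}$ on a probability space $(X,\mu)$, every measurable $A\subseteq X$ and every $\eps>0$, the set
$$\{r\in R^k:\mu(A\cap T_{q(r)}^{-1}A)>\mu(A)^2-\eps\}$$
is IP$^*$.
\end{corollary}

Our results concern single recurrence only. In the finitely generated case there are also multiple recurrence theorems \cite{bm}, \cite{mc}, \cite{zk}, and we do not extend those here. Nor do we address whether the weaker inequality $\mu(A\cap T_{v(\alpha)}^{-1}A)>0$ can be achieved for arbitrary VIP-systems, a question which belongs with the density polynomial Hales--Jewett conjecture \cite{update}.

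Let us describe the proof and its relation to earlier work. As in \cite{bfm}, \cite{bhm}, we induct on the degree. We split a Hilbert space into a structured part, on which the derivatives of $v$ are asymptotically rigid, and a mixing part, which the van der Corput lemma removes. From \cite{ds} we take two devices: a spectral measure on the subgroups $S$ of the derived group $W$, and an auxiliary representation on the spaces $L^2(W/S)$. In \cite{ds} the splitting is made according to whether $S$ has finite index, after passing to an IP-ring that minimizes the minimax rank. For a group such as $\Q$ no such rank is available. The new ingredient here is a zero-one law for random subgroups (Lemma \ref{zero-one}), which produces the splitting with no chain condition and no minimization.

Section \ref{prelim} collects the standard tools. In Section \ref{statement} we state the zero-one law and deduce all our results from it, and in Section \ref{proof-sec} we prove it.

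\section{Rigidity and derived groups}\label{prelim}

It is convenient to take all limits along an ultrafilter. We call an ultrafilter $p$ on $\F$ \emph{idempotent} if it contains every tail and
\begin{equation}\label{idem}
\lim_{\alpha\to p}F(\alpha)=\lim_{\alpha\to p}\lim_{\beta\to p}F(\alpha\cup\beta)
\end{equation}
for every bounded $F:\F\to\mathbf{C}$. Every IP-ring belongs to some idempotent ultrafilter; this is \cite[Lemma 5.11]{hs}, applied to the semigroup $(\F,\cup)$. Hence a family which belongs to every idempotent ultrafilter is IP$^*$.

From now on we fix an idempotent ultrafilter $p$, and write $\lim_\alpha$ for $\lim_{\alpha\to p}$. Limits of vectors are taken in the weak topology, and limits of operators in the weak operator topology. Every bounded family then has a limit, which depends only on its germ.

We need two facts about such limits, one for structured vectors and one for mixing vectors.

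\begin{lemma}[Rigidity]\label{rigid}
Let $(V_\alpha)$ be unitary operators on a Hilbert space $\Hil$, and suppose that $P:=\lim_\alpha V_\alpha$ is an orthogonal projection. Then
$$\lim_\alpha\|V_\alpha f-f\|^2=2\|f-Pf\|^2\quad\hbox{for all } f\in\Hil.$$
\end{lemma}

\begin{proof}
Both sides equal $2\|f\|^2-2\langle Pf,f\rangle$.
\end{proof}

The second fact is the ultrafilter form of a lemma of Furstenberg and Katznelson \cite{fk}.

\begin{lemma}[Van der Corput lemma]\label{vdc}
Let $(x_\alpha)$ be a bounded family in a Hilbert space with $\lim_\alpha\lim_\beta\langle x_{\alpha\cup\beta},x_\beta\rangle=0$. Then $\lim_\alpha x_\alpha=0$.
\end{lemma}

\begin{proof}
Let $y:=\lim_\alpha x_\alpha$ and $L\geq1$. By \eqref{idem},
$$y=\lim_{\alpha_1}\cdots\lim_{\alpha_L}\frac1L\sum_{i=1}^Lx_{\alpha_i\cup\cdots\cup\alpha_L}.$$
Since the norm is weakly lower semicontinuous,
$$\|y\|^2\leq\frac1{L^2}\sum_{i,j=1}^L\lim_{\alpha_1}\cdots\lim_{\alpha_L}\langle x_{\alpha_i\cup\cdots\cup\alpha_L},x_{\alpha_j\cup\cdots\cup\alpha_L}\rangle.$$
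When $i<j$, we use \eqref{idem} to merge $\alpha_j,\ldots,\alpha_L$ into one variable and $\alpha_i,\ldots,\alpha_{j-1}$ into another. The term then vanishes by hypothesis. The terms with $i>j$ vanish by symmetry. Thus $\|y\|^2\leq L^{-1}\sup_\alpha\|x_\alpha\|^2$, and we let $L\to\infty$.
\end{proof}

We turn to the algebra. The rank hypothesis enters our argument only in the following form.

\begin{lemma}[Bounded quotients]\label{rank}
An abelian group $W$ has finite section rank if and only if, for every $n\geq1$, there is a constant $C_n$ such that
\begin{equation}\label{cn}
|H/nH|\leq C_n\quad\hbox{for every finitely generated subgroup } H\leq W.
\end{equation}
The class of such groups is closed under subgroups, quotients and finite direct sums.
\end{lemma}

\begin{proof}
Suppose that $W$ has finite section rank, with torsion-free rank $r$. The subgroup $W[n]:=\{x:nx=0\}$ is finite, since $|W[ab]|\leq|W[a]|\,|W[b]|$. A finitely generated subgroup has the form $H\cong\Z^s\oplus H_0$ with $s\leq r$ and $H_0$ finite. Hence
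$$|H/nH|=n^s|H_0/nH_0|=n^s|H_0[n]|\leq n^r|W[n]|.$$
Conversely, \eqref{cn} bounds $s$ for the subgroups of $W$ isomorphic to $\Z^s$, and for each $\ell$ it bounds $s$ for those isomorphic to $(\Z/\ell\Z)^s$.

Closure under subgroups and finite direct sums is clear from the definition. Property \eqref{cn} passes to quotients, because each finitely generated subgroup of a quotient of $W$ is the image of a finitely generated subgroup of $W$.
\end{proof}

The induction hypothesis will be applied to two kinds of systems of lower degree. These come from viewing $D_\alpha v(\beta)$ as a function of $\beta$ or as a function of $\alpha$. The next lemma is part of \cite[Lemma 2.3]{ds}.

\begin{lemma}[Lowering the degree]\label{lower}
Let $v$ be a VIP-system of degree at most $d$, where $d\geq1$.
\begin{itemize}
\item[(i)] Every element of $W_<(v)$ is the germ of a VIP-system $w$ of degree at most $d-1$ with $W(w)\leq W_<(v)$.
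\item[(ii)] The map $\phi(\alpha):=[D_\alpha v]$ is a $W_<(v)$-valued VIP-system of degree at most $d-1$, and $W(\phi)$ is a quotient of $W(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), represent the element by an integer combination $w$ of derivatives of $v$ of positive order, restricted to a common tail. A derivative of $w$ of order $s$ is then a combination of derivatives of $v$ of order at least $s+1$. Both claims follow.

For (ii), write $\phi_u(\alpha):=[D_\alpha u]$ for any map $u$ defined on a tail. Expanding the definitions gives
$$D_{\alpha\cup\gamma}u(\beta)-D_\alpha u(\beta)-D_\gamma u(\beta)=D_\gamma D_\alpha u(\beta)\quad\hbox{for }\alpha<\gamma<\beta,$$
so that $D_\alpha\phi_u=\phi_{D_\alpha u}$. Iterating, we get
$$D_{\alpha_{d-1}}\cdots D_{\alpha_1}\phi(\gamma)=[D_\gamma D_{\alpha_{d-1}}\cdots D_{\alpha_1}v]=0.$$
The map $[u]\mapsto[\phi_u]$ is a well-defined homomorphism. By the same identity, it sends the generators of $W(v)$ onto the generators of $W(\phi)$.
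\end{proof}

Finally, we record how the limits along systems of lower degree are encoded by a random subgroup. For a countable abelian group $W$, let $\Sub(W)$ be the set of its subgroups, viewed as a closed subset of $\{0,1\}^W$.

\begin{lemma}[Spectral measure on subgroups]\label{spectral}\cite[Lemma 3.4]{ds}
Let $W$ be a countable abelian group, and let $(P_w)_{w\in W}$ be commuting orthogonal projections on $\Hil$. Suppose that $P_0=I$, and that every vector fixed by $P_w$ and $P_{w'}$ is fixed by $P_{w-w'}$. Then for each unit vector $f\in\Hil$ there is a Borel probability measure $\sigma_f$ on $\Sub(W)$ such that
\begin{equation}\label{sigma}
\sigma_f\{S:w,w'\in S\}=\langle P_wf,P_{w'}f\rangle\quad\hbox{for all } w,w'\in W.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_f$ be the joint spectral measure of the $P_w$ with respect to $f$. This is a probability measure on subsets $S$ of $W$, and it obeys \eqref{sigma}. The event $0\notin S$ is null. The event that $w,w'\in S$ and $w-w'\notin S$ has measure $\langle(I-P_{w-w'})P_wP_{w'}f,f\rangle=0$. There are countably many such events, so $S$ is almost surely a subgroup.
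\end{proof}

\section{Statement of zero-one law}\label{statement}

Informally, the random subgroup $S$ attached to a vector consists of the directions along which that vector is rigid. The derivative $\phi(\alpha)=[D_\alpha v]$ is a direction that moves with $\alpha$. If $\phi(\alpha)$ nearly always lies in $S$, then $v$ behaves like a system of degree one. If it nearly never does, then the van der Corput lemma applies. The following lemma excludes all intermediate behaviour.

\begin{lemma}[Zero-one law]\label{zero-one}
Let $W$ be a countable abelian group of finite section rank. Let $\phi$ be a map from a tail to $W$ such that $\lim_\alpha V_{\phi(\alpha)}$ is an orthogonal projection for every unitary representation $(V_w)_{w\in W}$. Let $\sigma$ be a Borel probability measure on $\Sub(W)$, and let
$$\theta:=\lim_\alpha 1_{\{S:\,\phi(\alpha)\in S\}}$$
be the weak limit in $L^2(\sigma)$. Then $\theta(S)\in\{0,1\}$ for $\sigma$-almost every $S$.
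\end{lemma}

\begin{example}
Let $W$ be the vector space over $\mathbf{F}_2$ with basis $(e_i)_{i\in\N}$, and let $\phi(\alpha):=\sum_{i\in\alpha}e_i$. By \eqref{idem}, each operator $\lim_\alpha V_{\phi(\alpha)}$ is an idempotent contraction, and hence an orthogonal projection. If $S$ is the kernel of a uniformly random linear functional, then the events $\phi(\alpha)\in S$ are pairwise independent with probability $1/2$, and so $\theta=1/2$. Thus the rank hypothesis in Lemma \ref{zero-one} cannot be dropped.
\end{example}

We prove Lemma \ref{zero-one} in the next section. First we use it to establish the Hilbert space statement promised in the introduction.

\begin{theorem}[Projection theorem]\label{projection}
Let $(U_g)_{g\in G}$ be a unitary representation of an abelian group $G$ on a Hilbert space $\Hil$. Let $v$ be a $G$-valued VIP-system such that $W(v)$ has finite section rank. Then $\lim_\alpha U_{v(\alpha)}$ is an orthogonal projection.
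\end{theorem}

\begin{remark}
Suppose that $U_{v(\alpha)}$ converges weakly as $\min\alpha\to\infty$ within some IP-ring. Its limit then agrees with the limit along any idempotent ultrafilter containing that ring. So Theorem \ref{projection} also shows that all such IP-limits are orthogonal projections, which is the formulation used in \cite{bfm}, \cite{bhm}, \cite{ds}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{projection} assuming Lemma \ref{zero-one}]
We induct on the degree $d$, proving the claim for all groups $G$ and all representations at once. For $d=0$ the limit is the identity. Now let $d\geq1$, and write
$$P:=\lim_\alpha U_{v(\alpha)},\qquad W:=W_<(v),\qquad\phi(\alpha):=[D_\alpha v].$$
An idempotent contraction is an orthogonal projection, so it suffices to show that $P^2=P$.

For $w\in W$ let $P_w:=\lim_\beta U_{w(\beta)}$, computed with any representative of the germ $w$. By Lemma \ref{lower}(i), Lemma \ref{rank} and the induction hypothesis, each $P_w$ is an orthogonal projection. These projections commute with every $U_g$, and hence with one another, and $P_0=I$. We also have
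$$\|U_{w(\beta)-w'(\beta)}f-f\|\leq\|U_{w(\beta)}f-f\|+\|U_{w'(\beta)}f-f\|.$$
By Lemma \ref{rigid}, it follows that a vector fixed by $P_w$ and $P_{w'}$ is fixed by $P_{w-w'}$. Thus Lemma \ref{spectral} applies to the family $(P_w)_{w\in W}$.

Next we claim that the self-adjoint operator
$$Q:=\lim_\alpha P_{\phi(\alpha)}$$
is an orthogonal projection. By Lemma \ref{lower}(ii) and Lemma \ref{rank}, we may apply the induction hypothesis to $\phi$ and to any unitary representation of $W$. So $W$ and $\phi$ satisfy the hypotheses of Lemma \ref{zero-one}. Let $f$ be a unit vector, and let $\theta$ be the function which that lemma associates to $\sigma_f$. From \eqref{sigma} we obtain
$$\langle Qf,f\rangle=\lim_\alpha\sigma_f\{S:\phi(\alpha)\in S\}=\int\theta\,d\sigma_f$$
and
$$\langle Qf,Qf\rangle=\lim_\alpha\lim_{\alpha'}\sigma_f\{S:\phi(\alpha),\phi(\alpha')\in S\}=\int\theta^2\,d\sigma_f.$$
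These are equal by the zero-one law. Hence $\langle(Q-Q^2)f,f\rangle=0$ for all $f$, which proves the claim. It now suffices to check that $P^2f=Pf$ when $Qf=f$ and when $Qf=0$.

Suppose first that $Qf=f$. Then
$$\lim_\alpha\|f-P_{\phi(\alpha)}f\|^2=\|f\|^2-\langle Qf,f\rangle=0,$$
so Lemma \ref{rigid} gives $\lim_\alpha\lim_\beta\|U_{D_\alpha v(\beta)}f-f\|=0$. Using \eqref{idem}, we conclude that
$$Pf=\lim_\alpha\lim_\beta U_{v(\alpha)}U_{v(\beta)}U_{D_\alpha v(\beta)}f=\lim_\alpha\lim_\beta U_{v(\alpha)}U_{v(\beta)}f=P^2f.$$

Suppose instead that $Qf=0$. Then $\lim_\alpha\|P_{\phi(\alpha)}f\|^2=\langle Qf,f\rangle=0$. Setting $x_\alpha:=U_{v(\alpha)}f$, we have
$$\lim_\alpha\lim_\beta\langle x_{\alpha\cup\beta},x_\beta\rangle=\lim_\alpha\lim_\beta\langle U_{v(\alpha)}U_{D_\alpha v(\beta)}f,f\rangle=\lim_\alpha\langle U_{v(\alpha)}P_{\phi(\alpha)}f,f\rangle=0.$$
By Lemma \ref{vdc} we get $Pf=0$, and so again $P^2f=Pf$. This completes the induction.
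\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Gamma$ does not have finite section rank, then it contains a free module of countably infinite rank over $\Z$ or over some $\Z/\ell\Z$. By Example \ref{bad} it is not good.

Now suppose that $\Gamma$ has finite section rank, and let $T$, $v$, $A$, $\eps$ be as in Definition \ref{good}. Then $W(v)$ has finite section rank. Apply Theorem \ref{projection} to the operators $U_gf:=f\circ T_g$ on $L^2(\mu)$. The limit $P$ is an orthogonal projection with $P1=1$. By the Cauchy--Schwarz inequality,
$$\lim_\alpha\mu(A\cap T_{v(\alpha)}^{-1}A)=\langle P1_A,1_A\rangle=\|P1_A\|^2\geq|\langle P1_A,1\rangle|^2=\mu(A)^2.$$
Thus the family \eqref{returns} belongs to $p$. Since $p$ was an arbitrary idempotent ultrafilter, this family is IP$^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rings}]
Let $r_1,r_2,\ldots\in R^k$, and put $n(\alpha):=\sum_{i\in\alpha}r_i$ and $v:=q\circ n$. Let $d$ be the degree of $q$. We have $D_\alpha v=q_\alpha\circ n$, where
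$$q_\alpha(x):=q(x+n(\alpha))-q(x)-q(n(\alpha))$$
has degree at most $d-1$ and vanishes at $0$. Iterating, we see that $v$ is a VIP-system of degree at most $d$. We also see that each element of $W(v)$ has the form $[\tilde q\circ n]$ for a polynomial map $\tilde q:R^k\to R^m$ of degree at most $d$. So $W(v)$ is a subgroup of a quotient of a finite power of $R$, and it has finite section rank by Lemma \ref{rank}. By Theorem \ref{main} the family \eqref{returns} is non-empty. Hence the set in the corollary contains some $n(\alpha)$.
\end{proof}

Only the zero-one law is left to prove.

\section{Proof of zero-one law}\label{proof-sec}

Let $W$, $\phi$, $\sigma$ and $\theta$ be as in Lemma \ref{zero-one}. The argument has two stages. In the first, which makes no use of the rank hypothesis, we show that wherever $\theta(S)\neq0$ the element $\phi(\alpha)$ is nearly always confined to a finite subgroup of $W/S$. In the second we sample $\phi$ at many points and apply the pigeonhole principle.

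Let $\Omega$ be the set of pairs $(S,x)$ with $S\in\Sub(W)$ and $x\in W/S$. Fix an enumeration of $W$, and represent each coset by its first element. This identifies $\Omega$ with a Borel subset of $\Sub(W)\times W$, and we equip it with the product of $\sigma$ and counting measure. A function $\eta\in L^2(\Omega)$ is then a measurable family of square-summable functions $\eta_S:W/S\to\mathbf{C}$, with
$$\|\eta\|^2=\int\|\eta_S\|^2\,d\sigma(S).$$
Translation by an element of $W$ is a Borel map which permutes each fibre $W/S$. So the formula
$$(V_w\eta)_S(x):=\eta_S(x-w)$$
defines a unitary representation of $W$ on $L^2(\Omega)$.

\begin{lemma}[Confinement to a finite extension]\label{confine}
There is a Borel set $E\subseteq\Sub(W)$, and a Borel map $S\mapsto\tilde S$ from $E$ to $\Sub(W)$, with the following properties.
\begin{itemize}
\item[(i)] We have $\theta(S)=0$ for almost every $S\notin E$.
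\item[(ii)] For every $S\in E$, the group $\tilde S$ contains $S$ as a subgroup of finite index.
\item[(iii)] The quantity $\delta(\alpha):=\sigma\{S\in E:\phi(\alpha)\notin\tilde S\}$ satisfies $\lim_\alpha\delta(\alpha)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By hypothesis, $\Pi:=\lim_\alpha V_{\phi(\alpha)}$ is an orthogonal projection on $L^2(\Omega)$. Let $\xi\in L^2(\Omega)$ be the unit vector for which $\xi_S$ is the indicator of the zero coset, and put $\eta:=\Pi\xi$. Fix a Borel representative of $\eta$ for which every $\eta_S$ is square-summable, and define
$$E:=\{S:\eta_S\neq0\},\qquad\tilde S:=\{w\in W:\eta_S(\cdot-w)=\eta_S\}.$$
Both are Borel because $W$ is countable, and $\tilde S$ is a subgroup containing $S$.

For any bounded real Borel function $h$ on $\Sub(W)$ we have
$$\langle V_{\phi(\alpha)}\xi,h\xi\rangle=\int h(S)\,1_{\phi(\alpha)\in S}\,d\sigma(S).$$
Taking the limit in $\alpha$ gives $\int h(S)\eta_S(0)\,d\sigma=\int h\theta\,d\sigma$. Hence $\theta(S)=\eta_S(0)$ almost everywhere, and (i) follows.

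Now fix $S\in E$. The function $x\mapsto\langle\eta_S(\cdot-x),\eta_S\rangle$ vanishes at infinity on $W/S$, as one sees by approximating $\eta_S$ by finitely supported functions. So only finitely many $x\in W/S$ satisfy
$$\|\eta_S(\cdot-x)-\eta_S\|<\|\eta_S\|.$$
This proves (ii). It also shows that the Borel function
$$c(S):=\min\Bigl(\|\eta_S\|,\ \inf_{w\notin\tilde S}\|\eta_S(\cdot-w)-\eta_S\|\Bigr)$$
is strictly positive on $E$. Here an empty infimum is $+\infty$.

By Chebyshev's inequality, for every $t>0$ we have
$$\delta(\alpha)\leq\sigma\{S\in E:c(S)<t\}+t^{-2}\|V_{\phi(\alpha)}\eta-\eta\|^2.$$
Since $\Pi\eta=\eta$, the last term has limit zero by Lemma \ref{rigid}. Taking the limit in $\alpha$ and then letting $t\to0$, we obtain (iii).
\end{proof}

\begin{remark}
The subgroups $S\in E$ may have infinite index in $W$, and there may be uncountably many of them, so we cannot treat them one at a time. Instead we work inside the group generated by finitely many values of $\phi$. There a single congruence will serve for almost all the relevant $S$ at once.
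\end{remark}

\begin{proof}[Proof of Lemma \ref{zero-one}]
Let $E$, $\tilde S$ and $\delta$ be as in Lemma \ref{confine}. For $n\geq1$ put
$$E_n:=\{S\in E:n\tilde S\subseteq S\}.$$
These Borel sets cover $E$, by (ii). Since $0\leq\theta\leq1$, and in view of (i), it suffices to show for each $n$ that
\begin{equation}\label{goal}
\int_{E_n}(\theta-\theta^2)\,d\sigma=0.
\end{equation}

Fix $n$, and define
$$\Delta(\alpha,\alpha'):=\int_{E_n}\bigl(1_{\phi(\alpha)\in S}-1_{\phi(\alpha')\in S}\bigr)^2\,d\sigma(S).$$
Expanding the square and using the definition of $\theta$, we find that
\begin{equation}\label{delta-limit}
\lim_\alpha\lim_{\alpha'}\Delta(\alpha,\alpha')=2\int_{E_n}(\theta-\theta^2)\,d\sigma.
\end{equation}

Let $C_n$ be the constant of Lemma \ref{rank} for $W$, and fix an integer $L>C_n$. Take any $\alpha_1,\ldots,\alpha_L$ in the domain of $\phi$, and let $H$ be the subgroup generated by $\phi(\alpha_1),\ldots,\phi(\alpha_L)$. Since $|H/nH|<L$, there are indices $i<j$ with
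$$\phi(\alpha_i)-\phi(\alpha_j)\in nH.$$
These indices depend on $\alpha_1,\ldots,\alpha_L$, but not on $S$. Suppose that $S\in E_n$, and that all of $\phi(\alpha_1),\ldots,\phi(\alpha_L)$ lie in $\tilde S$. Then $nH\subseteq n\tilde S\subseteq S$, so $\phi(\alpha_i)\in S$ if and only if $\phi(\alpha_j)\in S$. The remaining $S\in E_n$ have total measure at most $\sum_k\delta(\alpha_k)$. We conclude that
\begin{equation}\label{pigeon}
\min_{1\leq i<j\leq L}\Delta(\alpha_i,\alpha_j)\leq\sum_{k=1}^L\delta(\alpha_k).
\end{equation}

Now apply $\lim_{\alpha_1}\cdots\lim_{\alpha_L}$ to \eqref{pigeon}. Limits along an ultrafilter commute with the minimum of finitely many bounded functions, and every term $\Delta(\alpha_i,\alpha_j)$ has the same iterated limit \eqref{delta-limit}. So the left-hand side tends to $2\int_{E_n}(\theta-\theta^2)\,d\sigma$. The right-hand side tends to zero by (iii). This gives \eqref{goal}, and the proof of Lemma \ref{zero-one}, and with it that of Theorem \ref{main}, is complete.
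\end{proof}

\begin{thebibliography}{11}

\bibitem{update}
V. Bergelson, \emph{Ergodic Ramsey theory---an update}, in Ergodic theory of $\Z^d$ actions, London Math. Soc. Lecture Note Ser. \textbf{228}, Cambridge Univ. Press, 1996, 1--61.

\bibitem{bfm}
V. Bergelson, H. Furstenberg, R. McCutcheon, \emph{IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 963--974.

\bibitem{bhm}
V. Bergelson, I. J. H{\aa}land Knutson, R. McCutcheon, \emph{IP-systems, generalized polynomials and recurrence}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 999--1019.

\bibitem{bm}
V. Bergelson, R. McCutcheon, \emph{An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc. \textbf{146} (2000), no. 695.

\bibitem{br}
V. Bergelson, D. Robertson, \emph{Polynomial multiple recurrence over rings of integers}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1354--1378.

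\bibitem{ds}
D. De, M. M. Saikh, \emph{Khintchine recurrence along VIP-systems beyond finite generation}, preprint, arXiv:2612.36211.

\bibitem{fk}
H. Furstenberg, Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse Math. \textbf{45} (1985), 117--168.

\bibitem{hs}
N. Hindman, D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{mc}
R. McCutcheon, \emph{FVIP systems and multiple recurrence}, Israel J. Math. \textbf{146} (2005), 157--188.

\bibitem{zelada}
R. Zelada, \emph{Polynomial maps which are not good for nice recurrence and applications}, preprint, arXiv:2607.27582.

\bibitem{zk}
P. Zorin-Kranich, \emph{A nilpotent IP polynomial multiple recurrence theorem}, J. Analyse Math. \textbf{123} (2014), 183--225.

\end{thebibliography}

\end{document}
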